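\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\Large\bfseries}{\S\thesection}{1em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{teo}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\spin}{spin}

\begin{document}

\title{A short proof of the spinor genus theorem\\ for the integral trace.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mantilla-Soler proved that, in every degree other than $2$, the genus and the
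proper spinor genus of the integral trace form of a number field are equal. We
give a short proof of this theorem. It treats tame and wild primes together,
and it needs neither discriminant bounds nor tables of local fields.
\end{abstract}

\section*{Introduction}

The integral trace form $q_K$ of a number field $K$ is the quadratic form
$x\mapsto\tr_{K/\Q}(x^2)$ on the ring of integers $O_K$. Its localizations at
tame primes were studied by Maurer \cite{Mau} and by Erez, Morales and Perlis
\cite{EMP}. To pass from local information of this kind to isometries over $\Z$
one has to control the spinor genus, since by a theorem of Eichler \cite{Ei} an
indefinite spinor genus of rank at least $3$ is a single class. Such control is
provided by the following result of Mantilla-Soler \cite{MS}, applications of
which appear in \cite{MS2} and \cite{MS3}.

\begin{teo}[cf.\ Theorem \ref{main}]
If $[K:\Q]\neq 2$, then all the forms in the genus of $q_K$ lie in one proper
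spinor genus.
\end{teo}

The proof in \cite{MS} has three parts. Tame primes are handled with the
explicit Jordan decomposition of $q_K$. At wild primes, upper bounds for the
discriminant of $K$ are compared with lower bounds for the discriminant of a
lattice with few spinor norms. The cases that escape this comparison, in
degrees $3$ and $4$, are then examined separately; the last of them requires
the trace forms of $36$ tabulated quartic extensions of $\Q_2$.

In this note all three parts are replaced by one observation: \emph{in the ring
of integers of a $p$-adic field, an element that is not a multiple of $p$ is a
divisor of $p$.} It forces the trace form of that ring to have at most two
Jordan scales, and these to be adjacent, however wild the ramification may be.
The required spinor norms then come from a few explicit reflections. Beyond the
basic properties of completions and of the spinor norm, the proof quotes only
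Meyer's theorem and the block diagonalization of forms over $\Z_p$.

The theorem can fail for quadratic fields. How often it does is the subject of
a second, independent, result of \cite{MS}, which we do not revisit.

\section{Notation and basic facts}

\subsection{Notation}

\begin{itemize}
\item The letter $p$ stands for a finite prime and $v_p$ for its valuation.
Lattices have full rank, and a subscript $p$ on a rational space or lattice
indicates completion at $p$.

\item Quadratic spaces $(V,Q)$ are non-degenerate, and $B$ is the symmetric
bilinear form with $B(x,x)=Q(x)$. When $Q(x)\ne0$, the reflection in $x$ is
\[
\tau_x(y)=y-\frac{2B(x,y)}{Q(x)}\,x=y-\frac{Q(x+y)-Q(x)-Q(y)}{Q(x)}\,x .
\]

\item The spinor norm
$\theta_p\colon \mathrm{SO}(V_p)\to\Q_p^*/(\Q_p^*)^2$ is the homomorphism
determined by $\theta_p(\tau_x\tau_y)=Q(x)Q(y)$; see \cite[\S55]{Om}.
\end{itemize}

\subsection{Jordan bases}

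Every lattice $M$ in a quadratic space over $\Q_p$ has a basis whose Gram
matrix is block diagonal, each block being of the form
\[
(p^ku)\ \text{ with } u\in\Z_p^*,\qquad\text{or, only if $p=2$,}\qquad
2^k\begin{pmatrix}0&1\\1&0\end{pmatrix}\ \text{ or }\
2^k\begin{pmatrix}2&1\\1&2\end{pmatrix};
\]
see \cite[Chapter 8, \S\S3--4]{Ca}. We call this a \emph{Jordan basis}. The
\emph{exponent} of a basis vector $w$ is the integer $k$ attached to its block.
Reading the row of $w$ in the Gram matrix gives
\begin{equation}\label{row}
B(w,M)=p^k\Z_p .
\end{equation}

\subsection{Genus and proper spinor genus}

Let $\Lambda,\Lambda'$ be lattices in a rational quadratic space $V$. One
writes $\Lambda'\in\gen(\Lambda)$ if for each $p$ there is
$g_p\in\mathrm{O}(V_p)$ with $\Lambda'_p=g_p\Lambda_p$. One writes
$\Lambda'\in\spin^+(\Lambda)$ if there are $\sigma\in\mathrm{SO}(V)$ and
$s_p\in\ker\theta_p$ with $\Lambda'_p=\sigma s_p\Lambda_p$ for each $p$. These
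sets are the genus and the proper spinor genus of $\Lambda$, and the first
contains the second. They are compared by means of the local condition
\begin{equation}\label{star}\tag{$*$}
\begin{gathered}
\text{every $u\in\Z_p^*$ is, modulo squares, the spinor norm of}\\
\text{a product of two reflections, each of which preserves $\Lambda_p$.}
\end{gathered}
\end{equation}
The next two statements are classical (compare \cite{Kn} and
\cite[Chapter 11, \S3]{Ca}). We prove them to keep the note self-contained.

\begin{proposition}\label{criterion}
If $\dim V\ge3$ and \eqref{star} holds at every $p$, then
$\gen(\Lambda)=\spin^+(\Lambda)$.
\end{proposition}

\begin{proof}
Let $\Lambda'\in\gen(\Lambda)$ and write $\Lambda'_p=g_p\Lambda_p$, with
$g_p=1$ for almost all $p$. Some reflection preserves $\Lambda_p$, so we can
take $g_p\in\mathrm{SO}(V_p)$. Let $r\ge1$ be the product of the primes $p$ at
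which $\theta_p(g_p)$ has odd valuation.

There are $x,y\in V$ with $Q(x)=rQ(y)\neq0$. If $Q$ is isotropic, this is
because $Q$ takes every rational value. If $Q$ is anisotropic, apply to
$Q(x)-rQ(y)$ Meyer's theorem that an indefinite rational form in at least five
variables has a non-trivial zero \cite[Chapter IV, \S3.2]{Se1}.

Put $\sigma=\tau_x\tau_y$. For each $p$ the class
$\theta_p(\sigma^{-1}g_p)=r\,\theta_p(g_p)$ has even valuation, so by
\eqref{star} it equals $\theta_p(h_p)$ for some $h_p\in\mathrm{SO}(V_p)$
preserving $\Lambda_p$. Then $s_p=\sigma^{-1}g_ph_p$ lies in $\ker\theta_p$,
and $\sigma s_p\Lambda_p=\Lambda'_p$.
\end{proof}

\begin{lemma}\label{half}
Let $N$ be an orthogonal summand of $\Lambda_p$ on which $Q=\lambda f$, where
$\lambda\in\Q_p^*$ and $f(N)\subseteq\Z_p$. If the unit values of $f$ meet more
than half of the classes in $\Z_p^*/(\Z_p^*)^2$, then \eqref{star} holds at $p$.
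\end{lemma}

\begin{proof}
Let $x\in N$ with $f(x)\in\Z_p^*$. The factor $\lambda$ cancels in the formula
for $\tau_x$ on $N$, so $\tau_x$ preserves $N$. It fixes the orthogonal
complement of $N$, and hence preserves $\Lambda_p$. Now let $S$ be the set of
classes met by the unit values of $f$, and let $u\in\Z_p^*$. The sets $S$ and
$uS$ are too large to be disjoint. Thus there are $x,y\in N$ such that
$f(x),f(y)$ are units and $\theta_p(\tau_x\tau_y)=\lambda^2f(x)f(y)$ is the
class of $u$.
\end{proof}

\subsection{Outline of the proof}

From now on $V=K$, $B(x,y)=\tr_{K/\Q}(xy)$ and $\Lambda=O_K$. We first show
that, for $[K:\Q]\ge 3$, the lattice $\Lambda_p$ has an orthogonal summand of
rank at least $3$ whose exponents have no gaps. Inside it we find a binary or
ternary summand to which Lemma \ref{half} applies, and
Proposition \ref{criterion} finishes the proof.

\begin{remark}
The reduction to unit spinor norms is also the starting point of \cite{MS}.
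That Jordan blocks of nearby scales supply such spinor norms is well known; see
\cite{Kn}, \cite{EH}, \cite[Chapter 15, \S9]{CS}, and
\cite[Chapter 11, Lemmas 3.7 and 3.8]{Ca}, the last of which is used for this
purpose in \cite{MS}. In \S\ref{norms} we check directly the little that we
need of this. The difference from \cite{MS} lies in how the blocks are found,
namely in \S\ref{local}. Lemma \ref{key} there is an elementary form of the
classical fact that the trace dual of a ring of integers is a fractional ideal
\cite[Chapter III, \S3]{Se2}; for tame extensions its conclusion is visible in
the decompositions of \cite{EMP}.
\end{remark}

\section{The proof}

\subsection{Local integral trace at an arbitrary prime}\label{local}

\begin{lemma}\label{key}
Let $L/\Q_p$ be a finite extension, and give $O_L$ the bilinear form
$\tr_{L/\Q_p}(xy)$. The set of exponents of a Jordan basis of $O_L$ is $\{a\}$
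or $\{a,a+1\}$, for an integer $a$ with $0\le a\le v_p([L:\Q_p])$.
\end{lemma}

\begin{proof}
Define $a\ge0$ by $\tr(O_L)=p^a\Z_p$. The upper bound on $a$ holds because
$\tr(1)=[L:\Q_p]$. Let $w$ be a basis vector, of exponent $k$. As $O_L$ is a
valuation ring and $w\notin pO_L$, we have
\[
pO_L\subseteq wO_L\subseteq O_L .
\]
Taking traces and using \eqref{row} we get
$p^{a+1}\Z_p\subseteq p^k\Z_p\subseteq p^a\Z_p$, that is, $k\in\{a,a+1\}$.
Finally, the basis cannot lie in the maximal ideal of $O_L$. So some $w$ is a
unit, and its exponent is $a$.
\end{proof}

\begin{corollary}\label{nogap}
Suppose that $[K:\Q]\ge3$. Then $\Lambda_p$ has an orthogonal summand $M$ of
rank at least $3$, with a Jordan basis whose exponents form a set of
consecutive integers. If $p$ is odd, this set has at most two elements.
\end{corollary}

\begin{proof}
Let $L_1,\dots,L_g$ be the completions of $K$ above $p$. The ring
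$O_K\otimes\Z_p$ is the product of the $O_{L_i}$, and its trace is the sum of
their traces \cite[Chapter II, \S3]{Se2}. Therefore
\[
\Lambda_p=O_{L_1}\perp\dots\perp O_{L_g}.
\]
If some $L_i$ has degree at least $3$, take $M=O_{L_i}$ and apply
Lemma \ref{key}. If not, take $M=\Lambda_p$, with the union of Jordan bases of
the $O_{L_i}$. By Lemma \ref{key}, each $O_{L_i}$ then has $\{0\}$ or $\{0,1\}$
as its set of exponents, with the further possibilities $\{1\}$ and $\{1,2\}$
when $p=2$. Any union of such sets is as required.
\end{proof}

\begin{remark}
The exponents in Lemma \ref{key} add up to the valuation of the discriminant of
$L$. For the $36$ quartic extensions of $\Q_2$ listed in \cite{MS} this
valuation is $9$, $10$ or $11$, so the exponents can only be $(2,2,2,3)$,
$(2,2,3,3)$ or $(2,3,3,3)$. These are the patterns obtained there by
computation.
\end{remark}

\subsection{Unit spinor norms}\label{norms}

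\begin{proposition}\label{units}
If $[K:\Q]\ge3$, then \eqref{star} holds at every prime $p$.
\end{proposition}

\begin{proof}
Take $M$ and its Jordan basis from Corollary \ref{nogap}. Any collection of its
blocks spans an orthogonal summand of $\Lambda_p$, and we look for one that
satisfies the hypothesis of Lemma \ref{half}.

\medskip\noindent\textbf{Odd primes.}
There are at least three basis vectors and at most two exponents, so two of the
vectors share an exponent. On their span $Q$ is a multiple of $f=X^2+bY^2$ with
$b\in\Z_p^*$. For $t\in\F_p^*$, the subsets $\{X^2\}$ and $\{t-bY^2\}$ of
$\F_p$ have $(p+1)/2$ elements each, so they intersect. Hence $f$ takes every
non-zero residue modulo $p$, and its values meet both square classes of units.

\medskip\noindent\textbf{The prime $2$.}
The four square classes of units are the odd residue classes modulo $8$, so we
need a form $f$ that takes three of them. On a $2\times2$ block $Q$ is a
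multiple of $XY$ or of $X^2+XY+Y^2$, and both forms take the values $1,3,7$.

If there is no such block, order the basis by increasing exponent and keep the
first three vectors. Since the exponents have no gaps, on the span of these
vectors $Q$ is a multiple of
\[
f=X^2+bY^2+cZ^2,\qquad\text{with } v_2(b),\ v_2(c/b)\in\{0,1\}.
\]
\begin{itemize}
\item Let $v_2(b)=0$. Then $f$ takes the values $1$ and $1+4b\equiv5\pmod 8$.
It also takes a value congruent to $3$ modulo $4$: this is $1+c$ if $v_2(c)=1$,
and one of $b$, $c$, $1+b+c$ if $v_2(c)=0$.

\item Let $v_2(b)=1$. Then $b$ and $c$ are even, and non-zero modulo $8$. If
$b\not\equiv c\pmod8$, the odd values $1$, $1+b$, $1+c$ are distinct modulo
$8$. If $b\equiv c\pmod 8$, the same is true of $1$, $1+b$ and
$1+b+c\equiv5$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Mantilla-Soler]\label{main}
For every number field $K$ with $[K:\Q]\ne2$ one has
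$\gen(q_K)=\spin^+(q_K)$. In particular, the genus of $q_K$ is also a single
spinor genus.
\end{theorem}

\begin{proof}
If $K=\Q$ then $\mathrm{O}(V_p)=\{\pm1\}$ for all $p$, and $\Lambda$ is the only
lattice in its genus. In degree at least $3$, combine Propositions \ref{units}
and \ref{criterion}.
\end{proof}

\end{document}
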